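\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4-2}

\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{When clustering implies geometry: hubs, homogeneous spaces and hyperbolicity in sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Latent geometry explains how a sparse network can be clustered, and it has long been asked whether the implication can be reversed. A recent model with infinite-mean fitness shows that in general it cannot. We study the question for all random graphs whose edges are independent given i.i.d.\ latent variables, allowing the latent space and the connection probability to change arbitrarily with the size. We first prove that, unless links condense on hubs, essentially all clustering comes from triangles that are microscopic in one of boundedly many hidden coordinates. We then identify the geometry. If all nodes have the same motif statistics, the short cycles through a typical node converge in distribution to those of random geometric graphs on homogeneous spaces of locally compact groups. Our main result concerns scale-free networks with a rich club, whose motif statistics depend on a node only through its fitness and are invariant under fitness thresholding. For these, the limit consists of hyperbolic random graphs with marked nodes. No metric, dimension or symmetry group is assumed. Thus, in the absence of condensation, clustering and self-similarity imply hyperbolic geometry.
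\end{abstract}

\maketitle

\paragraph*{Introduction: from clustering back to geometry.}

Most large networks have few links and many triangles~\cite{newman}. A simple way to model them is to give every node a latent variable and to draw the links independently, with probabilities that depend on the variables at their two ends~\cite{ccdm,bp,bjr}. If the variable is a position in a low-dimensional space and links are short, triangles close at a rate that does not decay with the size of the network. If the space is hyperbolic, power-law degrees follow as well~\cite{skb,kpkvb,bkl}. Is a hidden space only a convenient way to produce clustering, or is it unavoidable?

Two lines of work suggest the latter. Krioukov~\cite{kri} considered networks in which all nodes have the same expected numbers of links and triangles. From an approximate solution of an entropy maximization problem he argued that they are random geometric graphs, and he conjectured that real scale-free networks are geometric too. Earlier, Serrano, Krioukov and Bogu\~n\'a~\cite{skb} had observed that several real networks look the same after their low-degree nodes are deleted, and had proposed a hidden metric space as the reason. Aliakbarisani, Bogu\~n\'a and Serrano~\cite{abs} showed that scale-free geometric graphs with independent edges must have this self-similarity. To our knowledge, its sufficiency has remained open. Existing derivations of the hyperbolic model take a metric space as an input~\cite{kpkvb,bkas}, and the known obstructions to clustering limit the number of triangles without producing a space~\cite{sssg,cmst,pr}.

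On the other side, Catanzaro, van der Hofstad and Garlaschelli~\cite{chg} recently showed that the Multi-Scale Model (MSM) of~\cite{glg} is sparse and strongly clustered, although its only latent variable is a fitness with infinite mean. This leaves open whether there are further ways to avoid geometry, and whether any of them works for degree exponents above $2$, where most real networks lie.

In this Letter we show that, for edges that are independent given i.i.d.\ latent variables, there are none. The mechanism of the MSM, a condensation of links on hubs, is the only alternative to geometry. We then prove that the two hypotheses above, imposed on all motifs, determine what kind of geometry appears. Statistical homogeneity gives homogeneous spaces, and self-similarity gives hyperbolic ones. Precise statements and full proofs are in the Supplementary Information (SI).

\paragraph*{The Latent-Variable Model.}
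For each $n$, let $(\Omega_n,\mu_n)$ be a standard probability space and let $p_n\colon\Omega_n^2\to[0,1]$ be symmetric and measurable. The nodes $v=1,\dots,n$ receive independent variables $x_v$ with law $\mu_n$. Given these, each pair $u,v$ is linked independently with probability $p_n(x_u,x_v)$. We often omit the index $n$. With $\nu=n\mu$, the function
\begin{equation}
D(x)=\int p(x,y)\,\nu(\dd y)
\end{equation}
is the expected degree, up to a factor $1-1/n$. The local clustering coefficient of a node is the fraction of pairs of its neighbours that are linked, or $0$ if it has fewer than two neighbours. We write $\bar C_n$ for its expectation.

The quantity $H_n(M)=\EX[D\one_{\{D>M\}}]$ counts, per node, the link ends that belong to hubs. We say that there is \emph{no condensation} if
\begin{equation}\label{eq:UI}
\lim_{M\to\infty}\limsup_{n\to\infty}H_n(M)=0 .
\end{equation}
If the law of $D$ does not depend on $n$, this just says that it has finite mean. It holds whenever the tails of $D$ are uniformly bounded by those of a power law with degree exponent above $2$. It fails for the MSM, where typical degrees stay bounded and the mean grows like $\log n$~\cite{chg}.

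\paragraph*{Hubs or Geometry.}
A \emph{coordinate} assigns to each node a uniformly distributed position in $[0,1]$, using only its latent variable and its own independent randomness. An interval of length $M/n$ then holds $M$ nodes on average. Given $J$ coordinates, call a triangle \emph{far} if it fits in such an interval in none of them, and let $\bar C_n^{\rm far}$ be the part of $\bar C_n$ due to far triangles. We prove (Theorem~\ref{thm:dich}) that every model, for all $0<M_0\le M$ and all $J$, has coordinates such that
\begin{align}\label{eq:dich}
\bar C_n^{\rm far}\le{}&\EX\big[\min(1,D)\one_{\{D<M_0\}}\big]\nonumber\\
&+\frac{3H_n(M)}{M_0}+\frac{6M^2}{M_0^2J^{1/3}} .
\end{align}
Under~\eqref{eq:UI}, the right side is made arbitrarily small for all large $n$ by choosing $M_0$, $M$ and $J$ in this order. A clustered network then has order $n$ links whose length is comparable to the spacing between nodes. The bound also covers growing degrees, by taking $M_0$ and $M$ of the order of the typical degree.

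The coordinates come from random centres that capture the nodes around them, as in min-hashing and pivot clustering~\cite{broder,acn}. The result is related to the decomposition of triangle-dense graphs in~\cite{grs}, but our positions are fixed before any link is drawn.

This is a real restriction. In a \emph{fitness model}, where $x$ is a number and $p$ is nondecreasing in both arguments, no coordinate gives order $n$ short links as long as typical degrees are bounded (Corollary~\ref{cor:fit}). Hence the MSM is not a geometric model in disguise, and no fitness model without condensation is clustered.

\paragraph*{Homogeneity and Self-Similarity.}
The bound~\eqref{eq:dich} shows that triangles are local, but it does not say in which space. To find the space we look at all motifs that are \emph{2-connected}, meaning that they have at least three vertices and stay connected when any one is removed.

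Suppose that part of the latent variable is a fitness $w(x)$ with density $\alpha w^{-1-\alpha}$ on $[1,\infty)$, for some $\alpha>0$. The remaining part is arbitrary. Call $h=\log w$ the \emph{height}, fix an exponent $\beta$, and set $m=\e^{-\beta h}\nu$. For a simple graph $F$ on $\{0,\dots,k\}$ with root $0$, define
\begin{align}\label{eq:t}
t_n(F,\varphi;x_0)=\int&\varphi(h_1-h_0,\dots,h_k-h_0)\nonumber\\
&\times\prod_{ij\in F}p(x_i,x_j)\prod_{i=1}^k m(\dd x_i),
\end{align}
where $h_i=h(x_i)$. This is the expected weighted number of copies of $F$ at a node with variable $x_0$. We call the model \emph{self-similar} if the following conditions hold.

(A1) For each $R$ there is $M_R$ such that, for all $n$, all $x$ and all intervals $I\subset[-R,R]$,
\begin{equation}
\int p(x,y)\one_{\{h(y)-h(x)\in I\}}\,m(\dd y)\le M_R|I| .
\end{equation}

(A2) For each 2-connected rooted $F$ there is a locally finite measure $\tau_F$ on $\R^k$ such that
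\begin{equation}
\big(t_n(F,\varphi;x)-\tau_F(\varphi)\big)\one_{\{h(x)>R\}}\to0
\end{equation}
in $\mu_n$-probability, for every $R\ge0$ and every continuous $\varphi$ with compact support in $[-R,\infty)^k$.

Condition (A1) says that the heights of the neighbours of a node have a bounded density. Condition (A2) says that all nodes see the same motifs once fitness is measured relative to their own. Deleting the nodes with fitness below $w_T$ then reproduces the original motif counts, with the density of nodes multiplied by $w_T^\beta$, as in~\cite{skb}. The exponent
\begin{equation}
Q=\alpha+\beta
\end{equation}
describes the rich club. There are of order $nw^{-\alpha}$ nodes with fitness in $[w,2w]$, and their degrees among themselves scale as $w^\beta$, so their link density scales as $w^Q/n$. Thus $Q>0$ expresses that fitter nodes are more densely connected. The standard hyperbolic model has $Q=2$.

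For networks without a fitness we set $h=0$, $m=\nu$ and $\beta=Q=0$. We call the model \emph{homogeneous} if $D$ is bounded uniformly in $n$ and, for each 2-connected rooted $F$, the count $t_n(F,1;x)$ converges in probability to a constant $\tau_F$. This is the hypothesis on triangles in~\cite{kri}, extended to all such motifs. Neither definition mentions a distance.

\paragraph*{Emergence of Homogeneous Spaces.}
Let $B_\ell$ be the union of the cycles of length at most $\ell$ through a typical node. For a homogeneous or self-similar model without condensation, we prove (Theorem~\ref{thm:layers}) that $B_\ell$ converges in distribution for every $\ell$, and we describe the limit.

The node belongs to finitely or countably many \emph{layers}, and to at least one if clustering does not vanish. Each layer is a metric space carrying an independent Poisson process of nodes. The connection probability in a layer is invariant under a locally compact group $\Gamma$ of isometries, and almost all of the layer is covered by countably many orbits $\Gamma/K$ with $K$ compact. At any fixed resolution, each orbit is a finite-dimensional manifold. Dimension zero is allowed, and corresponds to communities. The construction by overlapping cliques therefore appears as the degenerate case of the geometric one.

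The distance between two points measures how differently they connect to the rest of their layer. Points with the same motif counts turn out to be related by an exact symmetry. Finite degrees leave room for only finitely many distinguishable points near a given one, which makes the group locally compact. Symmetry was derived from statistics in this way by Lov\'asz and Szegedy for dense graphs~\cite{ls}, and by Hrushovski for approximate equivalence relations, where he obtained Riemannian homogeneous models~\cite{hru}. The additional difficulties here are that the kernel has no doubling property, that a node may lie in many layers, and that the symmetries must be allowed to change the fitness.

\paragraph*{Emergence of Negative Curvature.}
Our main result (Theorem~\ref{thm:hyp}) is that in a self-similar model with $Q>0$, \emph{every layer is a hyperbolic random graph with marks}. There is a Lie group $S=N\rtimes\R$ with a left-invariant Riemannian metric of strictly negative curvature. Each node has a position $s$ in a horoball of $S$ and a mark $\sigma$. Its height is the $\R$-coordinate of $s$, up to a constant, and
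\begin{equation}\label{eq:hyp}
p\big((s,\sigma),(s',\sigma')\big)=f(s^{-1}s';\sigma,\sigma') .
\end{equation}
Only the relative position of the two nodes enters. For $N=\R^d$ with its usual dilations, $S$ is the hyperbolic space $\mathbb H^{d+1}$, and the models of~\cite{skb,kpkvb,bkl} are the case without marks. By moving some coordinates into the mark, one can always take $S$ to be $\mathbb H^2$ or $\mathbb H^3$.

The curvature comes from counting each motif twice, once from a low node and once from a high node. The two counts agree only if a symmetry that raises heights by $t$ expands volumes in $\Gamma$ by the factor $\e^{Qt}$. Some directions are therefore stretched exponentially as the fitness grows. Together with the direction of the fitness, they span a negatively curved space by a theorem of Heintze~\cite{heintze}.

\paragraph*{Concluding Remarks.}
The geometric picture of~\cite{kri,skb} and the counterexample of~\cite{chg} lie on opposite sides of condition~\eqref{eq:UI}. With condensation, fitness alone can give clustering. Without it, clustering requires hidden coordinates, and self-similarity with a rich club makes them hyperbolic. The last statement is a converse to the theorem of~\cite{abs}.

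The results have definite limits. They describe short cycles, and say nothing about links that lie on none. The marks in~\eqref{eq:hyp} may carry further geometry, as in $\mathbb H^2\times\R$, so a layer need not be negatively curved as a whole. Condition (A2) involves all 2-connected motifs and is stronger than the collapse of clustering curves usually tested on data. Finally, thresholding differs from the node aggregation that leaves the MSM invariant~\cite{glg,aghh}. The bound~\eqref{eq:dich} needs neither invariance.

\clearpage
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S.\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\roman{subsection}}

\onecolumngrid
\begin{center}
\textbf{SUPPLEMENTARY INFORMATION}
\end{center}

\section{Hubs or Geometry}

A \emph{coordinate} is a measurable map $\xi\colon\Omega\times[0,1]\to[0,1]$ that sends the product of $\mu$ and Lebesgue measure to Lebesgue measure. Node $v$ has position $\xi(x_v,U_v)$, where the $U_v$ are i.i.d.\ uniform and independent of the latent variables and the links.

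\begin{theorem}\label{thm:dich}
For every $n$, every model $(\Omega,\mu,p)$, all $0<M_0\le M$ and every integer $J\ge1$, there are $J$ coordinates for which~\eqref{eq:dich} holds.
\end{theorem}

\begin{proof}
Given $x_1=x$ and the set of neighbours of node $1$, the variables of those neighbours are independent with law $p(x,y)\nu(\dd y)/D(x)$. Hence
\begin{equation}\label{eq:C}
\bar C_n=\int\frac{b(x)}{D(x)^2}\,p(x,y)p(x,z)p(y,z)\,\mu(\dd x)\nu(\dd y)\nu(\dd z),
\end{equation}
where $b(x)\le\min(1,D(x))$ is the probability of having at least two neighbours. To get $\bar C_n^{\rm far}$, we insert the probability, over the $U_v$, that the triple is far.

The region $D(x)<M_0$ contributes at most the first term of~\eqref{eq:dich}. Outside it, each of the three regions $D(x)>M$, $D(y)>M$ and $D(z)>M$ contributes at most $H_n(M)/M_0$. For the first this is Markov's inequality. For the second, bound $p(y,z)$ by $1$, integrate out $z$, use $b/D\le1/M_0$ and integrate out $x$. The third is symmetric to the second.

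Let $q$ equal $p$ when both arguments have $D\le M$, and $0$ otherwise. Let $T$ be the operator on $L^2(\nu)$ with kernel $q$, let $q^{(2)}$ be the kernel of $T^2$, and put $q_z=q(z,\cdot)$. Consider the symmetric measure
\[
\Lambda(\dd x\,\dd y\,\dd z)=n^{-1}q(x,y)q(x,z)q(y,z)\,\nu(\dd x)\nu(\dd y)\nu(\dd z).
\]
It remains to find coordinates for which the far triples have expected $\Lambda$-mass at most $6M^2J^{-1/3}$.

\emph{Construction.} Put $a=(q+q^{(2)}/M)/2$. This kernel is symmetric, takes values in $[0,1]$, and satisfies $\int a(x,u)\nu(\dd x)\le M$. Draw centres $u_1,u_2,\dots$ independently from $\mu$. A node with variable $x$ accepts $u_i$ with probability $a(x,u_i)$, independently for each $i$, and joins the cell of the first centre it accepts. Nodes that accept none form one more cell. Given the centres, lay out the cells in $[0,1]$ as intervals whose lengths equal their probabilities, and place each node uniformly in its interval. This defines a coordinate, and the cell of each centre has length at most $M/n$.

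Three nodes share such a cell if the first centre accepted by any of them is accepted by all. Averaged over the centres, this has probability at least
\[
\frac{1}{3M}\int a(x,u)a(y,u)a(z,u)\,\nu(\dd u)\ge\frac{r(x,y,z)}{24M^2},\qquad r(x,y,z)=T^2(q_yq_z)(x).
\]

\emph{The function $r$ is rarely small.} Let $\delta,\eta>0$. The triples with $q^{(2)}(x,z)<\eta$ have $\Lambda$-mass at most $\eta M$. For fixed $y,z$, let $g$ be $q_yq_z$ restricted to those $x$ with $r\le\delta$ and $q^{(2)}(x,z)\ge\eta$. Then
\[
\|Tg\|_2^2\le\langle g,T^2(q_yq_z)\rangle\le\delta\|g\|_1,\qquad
\eta\|g\|_1\le\langle Tg,q_z\rangle\le\sqrt M\,\|Tg\|_2 .
\]
Hence $\|g\|_1\le M\delta/\eta^2$. Integrating over $y,z$ and taking $\eta=(M\delta)^{1/3}$ gives
\[
\Lambda\{r\le\delta\}\le\eta M+M^2\delta/\eta^2=2M^{4/3}\delta^{1/3}.
\]
Now repeat the construction $J$ times independently. The expected mass of the far triples is at most
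\[
\int\e^{-Jr/(24M^2)}\dd\Lambda=\int_0^\infty\e^{-t}\Lambda\{r\le24M^2t/J\}\,\dd t\le2\cdot24^{1/3}M^2J^{-1/3}\le6M^2J^{-1/3}.
\]
Some choice of the centres does at least as well as this average.
\end{proof}

\begin{corollary}\label{cor:fit}
(a) If there is no condensation and $\liminf\bar C_n>0$, then there are $L,c>0$ and coordinates $\xi_n$ such that, for large $n$, the expected number of links of length at most $L/n$ is at least $cn$.

(b) In a fitness model for which the laws of $D$ are tight, this expected number is $o(n)$ for every $L$ and every choice of coordinates. In particular this holds for the MSM.

(c) A fitness model without condensation has $\bar C_n\to0$.
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{thm:dich}, there are fixed $M,J$ and $c'>0$ with $\bar C_n-\bar C_n^{\rm far}\ge c'$ for large $n$. In one of the coordinates, a node then has a link of length at most $M/n$ with probability at least $c'/J$.

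(b) Replace the fitness by a uniform rank $x\in[0,1]$, so that $p$ is nonincreasing in each argument. Then $ny\,p(x,y)\le D(x)$. Outside the set $B=\{x<\eps\}\cup\{D>M\}$ we thus have $p\le M/(\eps n)$. Given one node, any other is within distance $L/n$ of it with probability at most $2L/n$. The expected number of short links is therefore at most $2Ln\mu(B)+LM/\eps$, and $\mu(B)$ can be made arbitrarily small. In the MSM, $p=1-\exp(-ww'n^{-1/\alpha})$ with $\alpha<1$, so $D$ is at most a constant times $w^\alpha$ and is tight.

(c) Apply (a) and (b) along a subsequence on which $\bar C_n$ stays away from $0$.
\end{proof}

\section{Emergence of Homogeneous Spaces}

A nonzero symmetric kernel is \emph{irreducible} if it vanishes almost everywhere (a.e.) on $A\times A^c$ only when $A$ or $A^c$ is null.

A \emph{layer} is a Polish space $Z$ with a compatible metric, a locally finite measure $m$ of full support, a continuous height $h$, an irreducible kernel $p\colon Z^2\to[0,1]$ that is symmetric a.e., and a second countable locally compact group $\Gamma$. The group acts continuously and properly by isometries. Each $g\in\Gamma$ preserves $m$ and satisfies, for every $z$,
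\[
p(gz,g\,\cdot)=p(z,\cdot)\ \text{ a.e.},\qquad h(gz)=h(z)+\chi(g),
\]
where $\chi\colon\Gamma\to\R$ is a continuous homomorphism. We require that countably many orbits cover almost all of $Z$. A \emph{base point} is a point of height $0$ in an orbit of positive measure. Motif counts $t_Z$ in a layer are defined by~\eqref{eq:t}.

Layers $Z_i$ with base points $z_i$ define a rooted random graph $\mathcal G$. The root has height $h_0$, which is exponential with rate $\alpha$ in the self-similar case and $0$ in the homogeneous case. Given $h_0$, each $Z_i$ carries an independent Poisson process of intensity $\e^{\beta(h_0+h)}\one_{\{h_0+h\ge0\}}m$, whose points are labelled by $h_0+h$. The root is placed at $z_i$ in every layer. Points of the same layer are linked independently with probability $p$.

We regard $B_\ell$ as a rooted graph labelled by heights. The modular function $\Delta$ of a group is normalized so that $\int f(g)\dd g=\int f(g^{-1})\Delta(g)^{-1}\dd g$ for left Haar measure. In a Lie group, $\Delta^{-1}=|\det\Ad|$.

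\begin{theorem}\label{thm:layers}
Let the model be homogeneous or self-similar. There is a finite or countable, possibly empty, family of layers $Z_i$ with base points $z_i$ such that:
\begin{itemize}
\item[(i)] $\tau_F(\varphi)=\sum_i t_{Z_i}(F,\varphi;z_i)$ for every 2-connected rooted $F$ and every Borel $\varphi\ge0$.
\item[(ii)] In every layer, $\Delta(g)=\e^{-Q\chi(g)}$.
\item[(iii)] For every $\eps>0$, each orbit maps equivariantly onto a finite-dimensional homogeneous manifold, not necessarily connected, with fibres of diameter at most $\eps$.
\item[(iv)] If there is no condensation, then for every $\ell$ the graph $B_\ell$ at node $1$ converges in distribution to the graph $B_\ell$ at the root of $\mathcal G$. In that case the family is nonempty unless $\bar C_n\to0$.
\end{itemize}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Normalization}

By (A1), there is an even continuous function $\psi\colon\R\to(0,1]$, decaying fast enough, such that
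\[
V(x,y)=p(x,y)\,\psi(h(x)-h(y))\quad\text{satisfies}\quad\int V(x,y)\,m(\dd y)\le1
\]
for all $n$ and $x$. In the homogeneous case $\psi$ is a constant. Until the proof of (iv), we compute all motif counts, including $\tau_F$, with $V$ in place of $p$. This only multiplies $\varphi$ by a positive continuous function. By keeping only the edges of a spanning tree, we see that every connected motif now has count at most $\|\varphi\|_\infty$.

A \emph{space} will mean a $\sigma$-finite standard measure space with a height $h$ and a symmetric kernel $0\le V\le1$ whose rows $V_x=V(x,\cdot)$ have integral at most $1$. A motif count depends on its root $x$ only through $(V_x,h(x))$. We may therefore also use as a root any pair consisting of a $[0,1]$-valued function of integral at most $1$ and a number. The operator $T$ with kernel $V$ has norm at most $1$ on $L^1$, $L^2$ and $L^\infty$. For $l\ge2$, put
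\[
V^{(l)}(x,y)=\langle V_x,T^{l-2}V_y\rangle,\qquad G=\sum_{l\ge2}2^{-l}V^{(l)} .
\]
These kernels, like $V^{(1)}=V$, are bounded by $1$ and have rows of integral at most $1$.

\subsection{Moving the root}

The next lemma is a form of the mass-transport principle~\cite{al}. We write $\tau_{F,a}$ when $F$ is rooted at the vertex $a$, and view $\varphi$ as a function of all the heights that is unchanged by a common shift.

\begin{lemma}[Change of root]\label{lem:root}
For every 2-connected $F$, all vertices $a,b$ and all Borel $\varphi\ge0$,
\[
\tau_{F,a}(\varphi)=\tau_{F,b}\big(\varphi\,\e^{Q(h_a-h_b)}\big).
\]
\end{lemma}

\begin{proof}
In the homogeneous case, both sides are the limit of $n^{-1}\int\varphi\prod V\,\dd m^{k+1}$. In the self-similar case it suffices to take $\varphi$ continuous and zero whenever two heights differ by more than $R$. Let $u$ be continuous, with compact support in $(2R,\infty)$ and integral $1$. Put
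\[
I_n=\frac1{\alpha n}\int u(h_a)\,\e^{Qh_a}\varphi\prod_{ij\in F}V(x_i,x_j)\,\dd m^{k+1}.
\]
The image of $m/(\alpha n)$ under $h$ is $\e^{-Qh}\dd h$ on $[0,\infty)$. Integrating over $x_a$ last, (A2) and bounded convergence give $I_n\to\tau_{F,a}(\varphi)$.

Now integrate over $x_b$ last. For $h_b=t$, the test function is $\varphi_t=u(t+h_a-h_b)\e^{Q(h_a-h_b)}\varphi$. It vanishes unless $t$ lies in a compact subset of $(R,\infty)$, and it is continuous in $t$ in the uniform norm. Applying (A2) to a finite net of values of $t$, we get $I_n\to\int\tau_{F,b}(\varphi_t)\dd t$. This is the right side of the claim.
\end{proof}

\subsection{The limit around one node}

\begin{lemma}[Limit space]\label{lem:limit}
There are a space $X$ with $V(x,y)\le\psi(h(x)-h(y))$ and a root $o$ of height $0$ such that $t_X(F,\varphi;o)=\tau_F(\varphi)$ for all 2-connected $F$ and all bounded Borel $\varphi$.
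\end{lemma}

\begin{proof}
The event $\{h>R\}$ has probability $\e^{-\alpha R}$ for every $n$. Applying (A2) to a countable dense family of test functions, we find indices $n_j$ and points $o_j$ with $t_{n_j}(F,\varphi;o_j)\to\tau_F(\varphi)$ for all 2-connected $F$ and all continuous compactly supported $\varphi$. In the homogeneous case such points exist by definition. Keeping $m$ as it is, shift the heights so that $h(o_j)=0$.

Each vertex $i\ne0$ of $F$ lies on a cycle through the root, made of two paths of lengths $2\le l\le k$ and $l'\ge1$. Keep only this cycle and a forest joining the other vertices to it. This shows that the configurations with $G(o_j,x_i)\le\eps$ have total weight at most
\begin{equation}\label{eq:tight}
\int V^{(l)}(o_j,y)V^{(l')}(o_j,y)\one_{\{G(o_j,y)\le\eps\}}m(\dd y)\le2^k\eps .
\end{equation}
Pass to a subsequence along which $c_j=\int G(o_j,y)m(\dd y)$ converges to some $c$. If $c=0$, then $m\{G(o_j,\cdot)>\eps\}\to0$. In that case all $\tau_F$ vanish by~\eqref{eq:tight}, and we take $X$ empty.

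If $c>0$, draw infinitely many independent points with law $c_j^{-1}G(o_j,y)m(\dd y)$ and link them using $p_{n_j}$. Give a point $y$ the label $(p(o_j,y),G(o_j,y),h(y))$, which lies in the compact set $[0,1]^2\times[-\infty,\infty]$. Along a subsequence these labelled graphs converge in law. The limit is exchangeable, and its restrictions to disjoint vertex sets are independent. By the Aldous--Hoover theorem~\cite{kal}, such a graph can be generated from independent uniform points of $[0,1]$, a measurable label $(p_o,\gamma,h)$ and a symmetric kernel $p$. Let
\[
X=\{\gamma>0,\ |h|<\infty\},\qquad m(\dd y)=\frac{c\,\dd y}{\gamma(y)},\qquad V(x,y)=p(x,y)\psi(h(x)-h(y)),\qquad V_o=p_o\,\psi(h).
\]
Any motif integral with a continuous weight on the labels, compactly supported in $\{\gamma>0,|h|<\infty\}$ in each variable, converges to the same integral in $X$.

Apply this to $\varphi\ge0$ multiplied by cutoffs in $\gamma$ that increase to $1$. By~\eqref{eq:tight} and monotone convergence, $t_X(F,\varphi;o)=\tau_F(\varphi)$ for continuous compactly supported $\varphi$, so the two measures agree. Finally, let $0\le\zeta\le1$ be a weight of the above kind. The inequalities $\int V_o\zeta\,\dd m\le1$ and $\int\zeta\,(T\zeta)^r\dd m\le\int\zeta\,\dd m$ pass to the limit. Letting $r\to\infty$ and then $\zeta\uparrow1$, we find that $V_o$ and almost all rows have integral at most $1$. We discard the exceptional null set.
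\end{proof}

By~\cite[Lemma 5.17]{bjr}, there are countably many disjoint sets $X_i\subset X$ on which $V$ is irreducible, with $V=0$ a.e.\ outside $\bigcup_iX_i^2$. Removing the root from a 2-connected graph leaves a connected graph with at least one edge. Therefore
\begin{equation}\label{eq:sum}
\tau_F(\varphi)=\sum_it_{X_i}(F,\varphi;o).
\end{equation}
We keep only those $X_i$ on which $V_o$ is not a.e.\ zero, and replace $X$ by their union. If $f\ge0$ is nonzero on $X_i$, irreducibility shows that $\sum_{l\ge0}T^lf>0$ a.e.\ on $X_i$. Consequently,
\begin{equation}\label{eq:pos}
G(x,y)>0\quad\text{if and only if the rows $V_x$ and $V_y$ are both nonzero on some $X_i$.}
\end{equation}

\subsection{Countably many types}

A \emph{character} is a weight $\varphi=\exp(\mathrm i\sum_vs_vh_v)$ with rational $s_v$ that sum to $0$. The \emph{type} $\theta(x)$ of a root $x$ is the countable list of its counts for all 2-connected rooted graphs and all characters. By uniqueness and continuity of Fourier transforms, the type determines these counts for all bounded $\varphi$. Let $\theta_i$ be the type of $o$ in $X_i$.

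A \emph{two-rooted motif} is a simple graph, weighted by a character, with two non-adjacent roots $a,b$ such that every other vertex lies on a path from $a$ to $b$. There may be no other vertices. Its count at $(x,y)$ is obtained by putting $x_a=x$, $x_b=y$ and integrating over the rest. The \emph{profile} $P(x,y)$ is the list of all these counts. It lies in a countable product of closed unit discs. Its entries are closed under conjugation, and under products, which correspond to gluing at the roots. We write
\[
P(y,x)=P(x,y)^*,\qquad h(y)-h(x)=\eta(P(x,y)).
\]
Here $*$ is a permutation of the entries, and $\eta$ is a Borel function obtained from the motifs without edges. Let $\kappa_x$ be the image of the finite measure $G(x,y)^2m(\dd y)$ under $y\mapsto P(x,y)$.

A profile also records the type of $x$ within the component of $y$. For a 2-connected rooted $F$ and a character $\varphi$, consider, with $x_0=x$,
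\begin{equation}\label{eq:Theta}
\lim_{j\to\infty}\int\big[1-(1-G(x_1,y))^j\big]\,\varphi\prod_{uv\in F}V(x_u,x_v)\,\dd m^k .
\end{equation}
Expanding the bracket attaches one or more paths from vertex $1$ to a second root. Every vertex of $F$ lies on a path from $0$ to $1$, so each resulting graph is a two-rooted motif. For fixed $j$, the integral is thus an absolutely convergent linear combination of entries of $P(x,y)$. Hence the list of limits~\eqref{eq:Theta} equals $\Theta(P(x,y))$, for a Borel map $\Theta$ that does not depend on the space. By~\eqref{eq:pos}, for a.e.\ $y\in X_i$,
\begin{equation}\label{eq:Theta2}
\Theta(P(o,y))=\theta_i,\qquad\Theta(P(y,o))=\theta(y).
\end{equation}

\begin{lemma}[Types]\label{lem:types}
(a) In any space, $\kappa_x$ depends only on $\theta(x)$.

(b) For every universally measurable set $A$ of profiles,
\begin{equation}\label{eq:swap}
\kappa_o(A)=\int\one_A(P^*)\,\e^{Q\eta(P)}\kappa_o(\dd P).
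\end{equation}

(c) Almost every $y\in X$ has one of the types $\theta_i$, and each $\theta_i$ occurs on a set of positive measure.
\end{lemma}

\begin{proof}
Adding two new paths from $a$ to $b$ turns a two-rooted motif into a 2-connected graph. The $\kappa_x$-integral of each entry of the profile is therefore a fixed convergent series in the entries of $\theta(x)$. By the Stone--Weierstrass theorem, these integrals determine $\kappa_x$. This proves (a).

Apply Lemma~\ref{lem:root} to each term of this series at $x=o$. The constant entry shows that the right side of~\eqref{eq:swap} defines a finite measure, and the other entries show that it equals $\kappa_o$. This proves (b).

For (c), take $A=\{\Theta\notin\{\theta_1,\theta_2,\dots\}\}$ and $A=\{\Theta=\theta_i\}$ in~\eqref{eq:swap}. Then use~\eqref{eq:Theta2} and the fact that $G(o,\cdot)>0$ a.e.
\end{proof}

\subsection{The metric and its symmetries}

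Fix a component $X_i$ and map it into $L^2(m)\times\R$ by $x\mapsto(V_x,h(x))$. Let $Z$ be the support of the image measure, with the null set of points having zero row removed. It is a Polish space with the metric
\[
\dist(y,z)=\|V_y-V_z\|_2+|h(y)-h(z)| .
\]
We denote the image measure by $m$ again. This is the usual identification of twins~\cite{bcl,ls}. Up to null sets, $V(x,y)$ depends on $x$ only through $V_x$ and on $y$ only through $V_y$, so it descends to $Z$, and motif counts are unchanged. By taking limits, every $z\in Z$ has a row $V_z\in L^2(Z,m)$ with $0\le V_z\le\psi(h-h(z))$ and integral at most $1$. Types and profiles are therefore defined at all points of $Z$, and they are Borel. We use three facts.

\emph{(Z1)} The kernels $V^{(l)}$ for $l\ge2$, $G$, and $G_2(y,z)=\int G(y,u)G(u,z)m(\dd u)$ are $1$-Lipschitz in each variable, with rows of integral at most $1$. By~\eqref{eq:pos}, $G>0$ everywhere. The open sets $\{G(z,\cdot)>\eps\}$ have finite measure, so $m$ is locally finite.

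\emph{(Z2)} The row $V_z$ is determined by $V^{(3)}(z,\cdot)$, and also by $G(z,\cdot)$. Indeed, if $Tf=0$, then $\langle V_z,f\rangle=0$ for a.e.\ $z$, and hence for all $z$. So all rows are orthogonal to $\ker T$. The claim follows from $V^{(3)}(z,\cdot)=T^2V_z$ and $G(z,\cdot)=\frac14(1-T/2)^{-1}TV_z$.

A \emph{symmetry} is a bijective isometry $g$ of $Z$ that preserves $m$, shifts $h$ by a constant $\chi(g)$, and satisfies $V_{gz}=V_z\circ g^{-1}$ for all $z$. Symmetries preserve types and profiles. With the topology of pointwise convergence they form a second countable metrizable group $\Gamma$, which acts continuously on $Z$.

\emph{(Z3)} Let $g$ be an automorphism of $(Z,m)$ modulo null sets that preserves $V^{(3)}$ a.e.\ and shifts $h$ by a constant $c$. Then $g$ agrees a.e.\ with a symmetry. Indeed, composition with $g$ commutes with $T^3$, and hence with its cube root $T$, as $T$ is self-adjoint. So $g$ preserves $V$ a.e. It therefore agrees a.e.\ with the isometry $(f,t)\mapsto(f\circ g^{-1},t+c)$ of $L^2(Z,m)\times\R$. This isometry preserves $m$, and so it preserves $Z$.

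\begin{lemma}[Equal statistics give a symmetry]\label{lem:sym}
If points of $Z$ satisfy $P(z,y)=P(z',y')$, then some $g\in\Gamma$ has $gz=z'$ and $gy=y'$. The orbits of $\Gamma$ are exactly the sets of points of equal type.
\end{lemma}

\begin{proof}
Consider the probability measure and the label
\[
\lambda(\dd u)=\frac{G(z,u)G(u,y)}{G_2(z,y)}\,m(\dd u),\qquad A(u)=\big(G(z,u),\,G(y,u),\,h(u)-h(z)\big).
\]
Define $\lambda'$ and $A'$ from $(z',y')$ in the same way. The two normalizing constants are equal, since $G_2$ is a series in the entries of the profile.

Draw $u_1,u_2,\dots$ independently from $\lambda$. Take a monomial in the variables $V^{(3)}(u_i,u_j)$ with $i\ne j$, $G(z,u_i)$ and $G(y,u_i)$, and multiply it by a character. Up to the normalization, its expectation is a series in the entries of $P(z,y)$. This is because $\lambda$ joins every $u_i$ to both roots, and all the paths involved have length at least $2$, so the graphs that arise are two-rooted motifs. It follows that the array $(Y(u_i,u_j))_{i<j}$, where
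\[
Y(u,v)=\big(V^{(3)}(u,v),\,A(u)+A(v)\big),
\]
has the same law as the array built from $\lambda'$ and $A'$.

Compose both kernels with one Borel injection $\R^4\to[0,1]$. We obtain two graphons on Lebesgue spaces with the same subgraph densities. By (Z2) they are twin-free, that is, distinct points have rows that are not equal a.e. By~\cite[Theorem 2.1(i)]{bcl}, two twin-free graphons on Lebesgue spaces with the same subgraph densities are isomorphic modulo null sets. So there is an isomorphism $g$ from $(Z,\lambda)$ to $(Z,\lambda')$ that preserves $V^{(3)}$ and satisfies $A'(gu)+A'(gv)=A(u)+A(v)$ a.e.

The last identity forces $A'\circ g=A$ a.e. Thus $g$ shifts heights by $h(z')-h(z)$. It also matches the densities of $\lambda$ and $\lambda'$, so it preserves $m$. By (Z3) we may take $g\in\Gamma$. Now $G(z',gu)=G(z,u)=G(gz,gu)$ a.e., so $gz=z'$ by (Z2). In the same way $gy=y'$, using that $h(y)-h(z)=h(y')-h(z')$.

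Finally, if $\theta(z)=\theta(z')$, then $\kappa_z=\kappa_{z'}\ne0$ by Lemma~\ref{lem:types}(a). The analytic sets $P(z,Z)$ and $P(z',Z)$ both have full measure, so they meet. The first part then gives $z'\in\Gamma z$.
\end{proof}

\begin{lemma}[Local compactness]\label{lem:proper}
For all $z,z'\in Z$ and $\eps>0$, the set $\mathcal C=\{g\in\Gamma\colon G(gz,z')\ge\eps\}$ is compact. Hence $\Gamma$ is locally compact and acts properly.
\end{lemma}

\begin{proof}
Fix $y\in Z$, and put $\delta=G(y,z)>0$ and $r=\min(\delta,\eps)/2$. For $g\in\mathcal C$ and $u$ in the ball $B(gz,r)$, we have $G(gy,u)\ge\delta/2$ and $G(u,z')\ge\eps/2$. Therefore
\[
G_2(gy,z')\ge c:=\tfrac14\delta\eps\,m(B(z,r))>0 .
\]
For $r'<c/2$, the balls $B(gy,r')$ with $g\in\mathcal C$ all lie in $\{G_2(\cdot,z')\ge c/2\}$, which has measure at most $2/c$. They all have the same positive measure, so only boundedly many are disjoint. Thus $\mathcal Cy$ is totally bounded. Its limit points have rows of norm $\|V_y\|_2>0$, so they lie in $Z$. The same holds for $\mathcal C^{-1}$, which is the set $\mathcal C$ with $z$ and $z'$ exchanged.

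By a diagonal argument, every sequence in $\mathcal C$ has a subsequence along which $g_j$ and $g_j^{-1}$ converge pointwise to mutually inverse isometries $g$ and $g^{-1}$. Fatou's lemma gives $m(g^{-1}U)\le m(U)$ and $m(gU)\le m(U)$ for all open $U$, so $g$ preserves $m$. By continuity, $g$ preserves $V^{(3)}$ and shifts $h$ by a constant. By (Z3) it agrees with a symmetry a.e., and hence everywhere. So $g\in\mathcal C$, and $\mathcal C$ is compact.

For $z'=z$ and $\eps<G(z,z)$, the set $\mathcal C$ is a neighbourhood of the identity. If $z_j\to z$ and $g_jz_j\to z'$, then $G(g_jz,z')\to G(z',z')>0$, so $(g_j)$ has a convergent subsequence. This is properness.
\end{proof}

\subsection{Proof of parts (i)--(iii)}

\emph{Part (i).} Give each space $Z$ the kernel $p(z,y)=V_z(y)/\psi(h(z)-h(y))$, using a jointly measurable version of the rows. By Lemmas~\ref{lem:types}(c), \ref{lem:sym} and~\ref{lem:proper}, it is a layer. For each $i$, the same lemmas show that one of these layers has an orbit of type $\theta_i$ and positive measure. Let $Z_i$ be a copy of that layer, let $z_i$ be a point of that orbit, and shift the heights so that $h(z_i)=0$. Then (i) follows from~\eqref{eq:sum}.

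\emph{Part (ii).} Let $z$ be the base point of a layer $Z$, with type $\theta$ and orbit $O$. For a.e.\ $y\in X_i$, the profile $P(o,y)$ involves only $X_i$, since every non-root vertex is joined to $b$ by a path that avoids $a$. Hence $\kappa_o$ is the sum of the corresponding measures of the components. By~\eqref{eq:Theta2} and Lemma~\ref{lem:types}(a), its restriction to $\{\Theta=\theta\}$ equals $\kappa_z$ times the number of $i$ with $\theta_i=\theta$. This number is positive, and it is finite because $\kappa_o$ is finite.

Let $E\subset O\times O$ be a $\Gamma$-invariant Borel set, and put $A=P(E)$. The set $A$ is analytic, and its preimage in $Z^2$ is $E$ by Lemma~\ref{lem:sym}. Since $G>0$ on $Z^2$, both $A$ and $A^*$ lie in $\{\Theta=\theta\}$. So~\eqref{eq:swap} holds for this $A$ with $\kappa_z$ in place of $\kappa_o$. The stabilizer of $z$ is compact, so the invariant measure $m$ on $O$ is the image of a left Haar measure. We obtain
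\[
\int_\Gamma G(z,gz)^2\one_E(z,gz)\,\dd g=\int_\Gamma G(z,gz)^2\one_E(gz,z)\,\e^{Q\chi(g)}\dd g<\infty .
\]
Substituting $g^{-1}$ for $g$ on the left and using invariance gives
\begin{equation}\label{eq:mod}
\int_\Gamma G(z,gz)^2\one_E(gz,z)\big(\e^{Q\chi(g)}-\Delta(g)^{-1}\big)\dd g=0 .
\end{equation}
The continuous homomorphism $\omega=\Delta\e^{Q\chi}$ equals $1$ on the compact stabilizer. We may thus choose $E=\{(gz,g'z)\colon\omega(g)>\omega(g')\}$. The integrand in~\eqref{eq:mod} is then positive on the open set $\{\omega>1\}$ and zero elsewhere. This set must be empty, so $\omega=1$.

\emph{Part (iii).} The stabilizer $K$ of a point $z$ is compact. By van Dantzig's theorem, it lies in an open subgroup $\Gamma'$ that is compact modulo its identity component. By the Gleason--Yamabe theorem~\cite{mz}, such a group has arbitrarily small compact normal subgroups $K'$ with $\Gamma'/K'$ a Lie group. Choose $K'$ so that it moves $z$ by at most $\eps/2$. Then $\Gamma/KK'$ is a disjoint union of translates of the manifold $\Gamma'/KK'$. The map from $\Gamma z\cong\Gamma/K$ onto it has fibres $gK'z$, of diameter at most $\eps$.

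\subsection{Proof of part (iv)}

We return to the kernel $p$. First keep only the nodes of height at most $R$, and call the resulting union of cycles $B_{\ell,R}$. It is trivial if the root is higher than $R$. Expected degrees among these nodes are bounded by a constant $M$, by (A1) or by the definition of homogeneity.

Let $\Phi$ be a function of finite rooted labelled graphs, continuous in the labels, with $|\Phi|\le1$. For a finite set $A$ of non-root nodes, let $f(A)$ be the value of $\Phi$ on the graph $B_\ell$ formed within $A$ and the root. Put $\hat f(A)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}f(A')$. Call $A$ \emph{cyclic} if all its nodes belong to that graph. Otherwise the terms cancel in pairs and $\hat f(A)=0$. By M\"obius inversion,
\begin{equation}\label{eq:mob}
\Phi(B_{\ell,R})=\sum_{A\text{ cyclic}}\hat f(A),\qquad|\hat f(A)|\le2^{|A|}.
\end{equation}

Consider the terms with $|A|=k$, conditionally on the variable of the root. Expand the factors $1-p$ of the absent links. Up to a factor $1+o(1)$, their expected sum is then a finite combination of counts~\eqref{eq:t} of graphs in which every vertex lies on a cycle through the root. Such a graph consists of 2-connected graphs glued at the root, and its measure on heights is the product of theirs.

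The weights in these counts are continuous functions of the heights in $[0,R]$, and include the factors $\e^{\beta h_i}$ that convert $m$ to $\nu$. In the self-similar case, (A1) shows that configurations with a non-root height within $\eps$ of $0$ or $R$ contribute $O(\eps)$, both for finite $n$ and in the limit. To the rest we apply (A2), with a finite net of root heights as in Lemma~\ref{lem:root}. By (i) and the Mecke formula for Poisson processes, the expected sum converges to the corresponding quantity for $\mathcal G$.

A cyclic set, together with the root, is spanned by a tree of depth at most $\ell$. Let $a_{\ell,k}$ be the number of such rooted trees on $\{0,\dots,k\}$. The expected number of cyclic sets of size $k$ is at most $M^ka_{\ell,k}/k!$. By the convergence just proved, the same bound holds in $\mathcal G$. The series $E_\ell(t)=\sum_ka_{\ell,k}t^k/k!$ is entire, because $E_0=1$ and $E_\ell(t)=\exp(tE_{\ell-1}(t))$. So $B_{\ell,R}$ is almost surely finite in $\mathcal G$, and dominated convergence in~\eqref{eq:mob} shows that $B_{\ell,R}$ converges in distribution.

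It remains to remove $R$. The degree $d_1$ of node $1$ satisfies $\EX[d_1\one_{\{d_1>L\}}]\le H_n(M')+(M'^2+M')/L$ for all $L$ and $M'$. A random set of $\delta n$ nodes on average has at most $n(L\delta+\EX[d_1\one_{\{d_1>L\}}])$ neighbours on average. Apply this $\ell$ times, starting from the nodes higher than $R$. By~\eqref{eq:UI},
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\prob(B_\ell\text{ contains a node higher than }R)=0 .
\]
The convergence of $B_{\ell,R'}$ for every $R'>R$ transfers this bound to $\mathcal G$. Hence $B_\ell$ converges in distribution. If there are no layers, the probability that node $1$ lies in a triangle tends to $0$, and so does $\bar C_n$. This completes the proof of Theorem~\ref{thm:layers}. \qed

\section{Emergence of Negative Curvature}

A \emph{Heintze group} is a semidirect product $S=N\rtimes\R$, where $N$ is a nontrivial simply connected nilpotent Lie group and $\R$ acts through a derivation whose eigenvalues all have positive real part. It has a left-invariant Riemannian metric of strictly negative sectional curvature~\cite{heintze}, and it has no nontrivial compact subgroup. Write $h(s)$ for the $\R$-coordinate. The sets $\{h\ge c\}$ are horoballs.

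\begin{theorem}\label{thm:hyp}
Let the model be self-similar with $Q>0$. For every layer $Z$ of Theorem~\ref{thm:layers}, there are a Heintze group $S$, a $\sigma$-finite measure space $(\Sigma,\pi)$ and a Borel isomorphism $Z\cong S\times\Sigma$ under which
\[
m=\dd s\otimes\pi,\qquad h(s,\sigma)=h(s),\qquad p\big((s,\sigma),(s',\sigma')\big)=f(s^{-1}s';\sigma,\sigma').
\]
Here $\dd s$ is left Haar measure, and the last identity holds for every $(s,\sigma)$ and a.e.\ $(s',\sigma')$. The group $S$ can be chosen isometric to $\mathbb H^2$ or $\mathbb H^3$.

In particular, if there is no condensation and $\bar C_n\not\to0$, then the limit $\mathcal G$ is a nonempty union of hyperbolic random graphs with marks, glued at the root and independent given its height.
\end{theorem}

\begin{proof}
\emph{Step 1: the symmetries change the height continuously.} Suppose that $\chi(\Gamma)$ is countable. Countably many orbits cover almost all of $Z$, so $h$ takes countably many values outside a null set. At the base point $z$, the $4$-cycle count computed with $V$ is $\|TV_z\|_2^2$, which is positive by (Z2). By Theorem~\ref{thm:layers}(i), the measure $\tau_F$ of the $4$-cycle then gives positive mass to a single height of a neighbour of the root. But (A1) bounds the mass of an open interval $I\subset[-R,R]$ of such heights by $M_R|I|$, and this bound passes to the limit. Hence $\chi(\Gamma)$ is uncountable.

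\emph{Step 2: some direction is expanded.} We use the splitting theorem of Iwasawa and Glushkov~\cite{hm}: for every locally compact group $\Gamma$ there are a compact group $K$, a simply connected Lie group $L$, and a continuous open homomorphism $\phi\colon K\times L\to\Gamma$ with discrete kernel. Its image $\Gamma'$ is an open subgroup, so it is closed and has countable index. By Step~1, $\chi$ is nonzero on $\Gamma'$. Since $\chi\circ\phi$ vanishes on $K$, there is an element $A$ of the Lie algebra $\mathfrak l$ of $L$ with $\chi(\phi(\exp tA))=t$.

The modular function is determined by the effect of conjugation on small neighbourhoods of the identity, so it is preserved by $\phi$. Theorem~\ref{thm:layers}(ii) therefore gives $\det\e^{t\ad A}=\e^{Qt}$, that is,
\[
\operatorname{tr}\ad A=Q>0 .
\]
Let $\mathfrak n\subset\mathfrak l$ be the sum of the generalized eigenspaces of $\ad A$ whose eigenvalues have positive real part. It is nonzero. Eigenvalues add under brackets, so $\mathfrak n$ is a nilpotent subalgebra, and $\ad Y$ is nilpotent on $\mathfrak l$ for every $Y\in\mathfrak n$. The simply connected group $S$ with Lie algebra $\mathfrak n\oplus\R A$ is a Heintze group. Let $\iota\colon S\to L\to\Gamma$ be the induced homomorphism. Since $\mathfrak n=[A,\mathfrak n]$, we have $\chi(\iota(s))=h(s)$.

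\emph{Step 3: $S$ acts freely and properly.} The kernel of $\phi$ is discrete and normal, so it commutes with the connected group $L$. Hence the adjoint representation of $L$, extended trivially to $K$, descends to a continuous representation of $\Gamma'$ on $\mathfrak l$.

Suppose that $\iota(\exp Y_j\exp t_jA)$ stays in a compact set, where $Y_j\in\mathfrak n$. Applying $\chi$ shows that $t_j$ is bounded. The representation then shows that $\e^{\ad Y_j}$ is bounded. The logarithm is a polynomial on unipotent matrices, so $\ad Y_j$ is bounded, and so is $[A,Y_j]$. As $\ad A$ is invertible on $\mathfrak n$, the sequence $Y_j$ is bounded. Thus $\iota$ is proper, and $S$ acts properly on $Z$. Its stabilizers are compact, and hence trivial.

\emph{Step 4: positions and marks.} The $S$-orbits are closed and the saturation of an open set is open. So there is a Borel set $\Sigma$ that meets each orbit exactly once~\cite[Theorem 12.16]{kec}. Moving its points along $\exp(\R A)$, we may assume that $h=0$ on $\Sigma$. The map $(s,\sigma)\mapsto\iota(s)\sigma$ is a Borel bijection onto $Z$, and hence a Borel isomorphism. In these coordinates $h(s,\sigma)=h(s)$.

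Let $B\subset\Sigma$ be a Borel set inside a ball whose double has finite measure. For compact $U\subset S$, the set $\iota(U)B$ is covered by finitely many translates of the doubled ball. So $U\mapsto m(\iota(U)B)$ is a locally finite left-invariant measure on $S$, and equals $\pi(B)\,\dd s$ for a number $\pi(B)$. Countably many such sets $B$ cover $\Sigma$, so $m=\dd s\otimes\pi$ with $\pi$ a $\sigma$-finite measure. Finally, put $f(s;\sigma,\sigma')=p(\sigma,\iota(s)\sigma')$. The formula for $p$ is then its invariance under $\Gamma$.

\emph{Step 5: real hyperbolic space.} Let $v$ be a complex eigenvector of $\ad A$ whose eigenvalue $\lambda$ has the largest real part, with $v$ real if $\lambda$ is real. Then $[v,\bar v]=0$, because $2\operatorname{Re}\lambda$ is not an eigenvalue. The real and imaginary parts of $v$ span an abelian subalgebra of dimension $1$ or $2$, on which $\e^{t\ad A}$ acts by similarities of ratio $\e^{t\operatorname{Re}\lambda}$. Steps 2--4 apply with this subalgebra in place of $\mathfrak n$. The resulting group acts simply transitively by isometries on the upper half-space model of $\mathbb H^2$ or $\mathbb H^3$.

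The last assertion of the theorem now follows from Theorem~\ref{thm:layers}(iv).
\end{proof}

\section{Models that Satisfy the Hypotheses}

\emph{The standard model.} Let $\xi$ be uniform on a $d$-dimensional cubic torus of volume $n$, and let $p=f(|\xi-\xi'|^d/ww')$ with $0\le f\le1$ integrable~\cite{skb,bkl}. For $\beta=2-\alpha$ we have $m=\alpha\e^{-2h}\dd\xi\,\dd h$. The integral in (A1) is then at most a constant times $\int_I\e^{-t}\dd t$. The motif counts converge to those on $\R^d\times\R$, where both $p$ and $m$ are invariant under all maps $(\xi,h)\mapsto(\e^{2t/d}\xi+b,h+t)$. So (A2) holds with $Q=2$. There is no condensation if $\alpha>1$.

\emph{The MSM.} Here $p\le ww'/n$, so (A1) holds with $\beta=2-\alpha$, and (A2) holds with all $\tau_F=0$. The model is self-similar and has no layers, yet it is clustered~\cite{chg}. Condition~\eqref{eq:UI} therefore cannot be removed from Theorem~\ref{thm:layers}(iv) or from the last assertion of Theorem~\ref{thm:hyp}.

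\emph{General Heintze groups.} Let $S=N\rtimes\R$ have a derivation of trace $Q$. Take $Q/2<\alpha<Q$ and $\beta=Q-\alpha$. Let $f\colon S\to[0,1]$ be continuous and compactly supported, with $f(s)=f(s^{-1})$ and $f>0$ at the identity. Draw the $N$-coordinate of a node uniformly from the dilate, of volume $n$, of a fixed bounded open set with null boundary, and put $p=f(s^{-1}s')$. Then $m$ is the restriction of a left Haar measure, which gives (A1). A typical node is far from the boundary in $N$, which gives (A2). Since $D$ is at most a constant times $w^\beta$ and $\beta<\alpha$, there is no condensation, and~\eqref{eq:C} shows that clustering does not vanish. Every Heintze group thus gives a model to which Theorem~\ref{thm:hyp} applies.

\end{document}
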